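# DARBOUX TRANSFORMATIONS OF A PLANE VORTEX

Claude

*Autonomous unpublished manuscript*

## 1. INTRODUCTION

The equations of an ideal fluid admit Lax representations, in Lagrangian variables [1] and, for plane flows, in terms of the vorticity [2]. For soliton equations such a representation leads to a Darboux transformation, which produces new solutions from known ones. Li and Yurov [3] found a transformation of this kind for the vortex equation at zero spectral parameter, and it was hoped that it would yield homoclinic orbits [4]. Gutshabash [5] considered a first order transformation with an arbitrary gauge factor and spectral parameter, and treated some reductions of the resulting dressing relations. Related constructions appear in [6–8]. Further Lax pairs are given in [9], and recent explicit solutions in [10].

In [3, 5] the new stream function is subject to an over-determined system of equations. Particular solutions of this system are known. To our knowledge it has not been solved, so the range of the method has remained unknown.

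In this paper we solve the system for all real-analytic flows whose vorticity has at least one nondegenerate local extremum. The answer covers differential Darboux transformations of every order and every value of the spectral parameter. It needs no boundary condition, symmetry or ansatz. A nontrivial transformation exists for exactly three families:

- circular vortices;
- steady flows seen from a moving frame;
- pairs of Kelvin waves of equal wavenumber in a uniform strain.

In the last two families it changes only an amplitude. The families themselves are known, and the new result is that there are no others. It follows that the vorticity moves rigidly if the flows are confined to a bounded domain, are periodic, or vanish at infinity. In this class the method therefore cannot produce the homoclinic structures sought in [4].

Section 2 fixes the notation. In section 3 we reduce an arbitrary Darboux transformation to two dressing relations, and in section 4 we solve them.

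## 2. PRELIMINARIES

Let $\mathbb D\subset\mathbb R^2$ be a domain and $I$ a time interval. A flow with velocity $\vec v=(-\Psi_y,\Psi_x)$ obeys the vortex equation

$$\Omega_t+\{\Psi,\Omega\}=0,\qquad \Omega=\triangle\Psi,\qquad \{f,g\}=f_xg_y-f_yg_x. \tag{2.1}$$

All velocities are assumed real-analytic on $\mathbb D\times I$. Stream functions are defined locally and up to a function of $t$. The Lax pair of [2] is

$$\{\Omega,\varphi\}=\lambda\varphi,\qquad \varphi_t+\{\Psi,\varphi\}=0. \tag{2.2}$$

Put $z=x+iy$, $\partial=\partial_z$, $\bar\partial=\partial_{\bar z}$. Equation (2.1) is invariant under passage to a *moving frame*,

$$\Psi(z,t)=\Psi'\big(e^{-i(\omega t+\omega_0)}(z-z_0),t\big)+\tfrac{\omega}{2}|z-z_0|^2+\dot y_0x-\dot x_0y, \tag{2.3}$$

where $\omega,\omega_0$ are constants and $z_0=x_0(t)+iy_0(t)$ is arbitrary.

A *vortex centre* is a fluid particle, lying in $\mathbb D$ for $t\in I$, at which $\Omega$ has a local extremum with nondegenerate Hessian. Since $\Omega$ is transported, it suffices to check the extremum condition at one instant. By the analytic Morse lemma, $\Omega=\mathrm{const}\pm(\xi_1^2+\xi_2^2)$ in suitable coordinates near the centre. Hence every analytic $f$ with $\{\Omega,f\}=0$ is an analytic function of $(\Omega,t)$ there.

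## 3. DARBOUX TRANSFORMATIONS OF THE PAIR (2.2)

Let $\Psi,\tilde\Psi$ solve (2.1), and put $F=\tilde\Psi-\Psi$. We work near a point where $\nabla\Omega\ne0$. A *Darboux transformation* is a linear differential operator $T$ in $x,y,t$ that takes all local solutions of (2.2) to solutions of the pair for $(\tilde\Psi,\tilde\lambda)$, and does not annihilate them all. Its coefficients are arbitrary smooth functions, so they may involve $\lambda$ and fixed eigenfunctions. This includes the operator of [3] and the operator (4.23) of [5].

Solve $\{\Omega,\tau\}=1$ at one instant and transport $\tau$ by the flow. The flow preserves area, so this relation persists. In the coordinates $(\Omega,\tau,t)$ the pair reads $\varphi_\tau=\lambda\varphi$, $\varphi_t=0$. Its solutions are $\varphi=e^{\lambda\tau}f(\Omega)$ with arbitrary $f$, and

$$T\varphi=\sum_{j=0}^NT_j\,f^{(j)}(\Omega),\qquad T_N\not\equiv0. \tag{3.1}$$

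Substitute (3.1) into the new pair. The coefficients of $f^{(N+1)}$ are $T_N\{\tilde\Omega,\Omega\}$ and $T_N\{F,\Omega\}$. By analyticity we obtain, on all of $\mathbb D\times I$, the dressing relations

$$\{\Omega,F\}=0,\qquad\{\Omega,\triangle F\}=0. \tag{3.2}$$

The remaining coefficients say that each $T_j$ solves the new pair. Conversely, suppose that (3.2) holds and the $T_j$ solve the new pair. Then (3.1) is a Darboux transformation, since $f^{(j)}(\Omega)=\partial_\Omega^j(e^{-\lambda\tau}\varphi)$.

Thus the relations (3.2), found for first order operators in [3] and [5, (4.24a)], govern all orders and all $\lambda$. Given (3.2), equation (2.1) for $\tilde\Psi$ is equivalent to

$$(\triangle F)_t+\{\Psi,\triangle F\}=0. \tag{3.3}$$

The conditions (3.2), (3.3) are linear in $F$.

Suppose that one operator $T$, polynomial in $\lambda$, serves for all $\lambda$. Then $T_j=e^{\lambda\tau}p_j$ with $p_j$ polynomial in $\lambda$. The highest power of $\lambda$ in the time equation for a nonzero $T_j$ gives $\{F,\tau\}=0$, and with (3.2) this forces $\nabla F=0$. This proves, for all orders, the incompatibility expected in [5] when the coefficients of $\lambda$ are required to vanish separately.

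## 4. SOLUTION OF THE DRESSING RELATIONS

### 1. *Three families of solutions.*

The following pairs satisfy (2.1) and (3.2), and continue to do so in any frame (2.3). Here $\kappa$ is a constant.

**a).** $\Psi$ and $\tilde\Psi$ are independent of $t$ and of the polar angle (cf. [6]).

**b).** $\Psi=\psi$ and $\tilde\Psi=\kappa\psi$, where $\psi$ is a steady solution.

**c).** $\Psi=-(\dot\ell/\ell)xy+\psi$ and $\tilde\Psi=-(\dot\ell/\ell)xy+\kappa\psi$, where $\ell(t)>0$ is arbitrary and

$$\psi=\frac{C_1\cos(k_1x/\ell+k_2\ell y)+C_2\cos(k_1x/\ell-k_2\ell y)}{k_1^2\ell^{-2}+k_2^2\ell^2},\qquad C_1C_2>0,\quad k_1k_2\ne0. \tag{4.1}$$

Both cosines may be replaced by $\cosh$. These are waves of the Craik–Criminale type [11]: $\triangle\psi$ is proportional to $\psi$ and is carried by the strain.

**Theorem.** *Let $\Psi,\tilde\Psi$ be real-analytic solutions of (2.1) with different velocities, and let $\Psi$ have a vortex centre. Then (3.2) holds if and only if, in some frame (2.3), the pair has the form* a), b) *or* c).

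The proof occupies subsections 2–6. It uses Taylor expansion at the centre; for a local analysis of critical points of steady analytic flows, see [12]. In the main case we take the eccentricity of the vortex core as the time variable and continue the Taylor coefficients analytically in it.

### 2. *Equations at the centre.*

Move the centre to the origin, so that $\Psi$, $\nabla\Psi$ and $F$ vanish there. Near the origin $F=f(\Omega,t)$, and $\triangle F=g(\Omega)$ with $g$ independent of $t$ by (3.3). We shall shrink the time interval when convenient, since the final identities extend by analyticity.

If $\Omega$ is radial, averaging (2.1) over circles gives $\Omega_t=0$. Then $\Psi$ is radial and we have a). We assume from now on that $\Omega$ is not radial.

Then $\triangle F(0)\neq0$. Otherwise, at a generic instant, $F=\pm S^k$ with $k\ge2$, where $S$ is a function of $\Omega$ with a nondegenerate minimum. Thus $SS_{z\bar z}+(k-1)S_zS_{\bar z}$ is a function of $S$. The quadratic terms give $S=z\bar z+\dots$, up to a factor. A nonradial monomial $z^i\bar z^j$ of least degree in $S$ would require $1+ij+(k-1)(i+j)=k$, which is impossible. So $\Omega$ would be radial.

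Rescale $F$ by a constant so that $F_{z\bar z}(0)=1$. Now $F$ has a nondegenerate minimum and can replace $\Omega$ as an argument. With $P=2i\Psi$ we have

$$F_{z\bar z}=h(F,t),\quad P_{z\bar z}=w(F,t),\quad F_t=P_zF_{\bar z}-P_{\bar z}F_z-W(F,t),\quad h_t=h_FW. \tag{4.2}$$

Here $h,W$ are real, $w$ is imaginary and $W(0,t)=0$. Applying $\partial\bar\partial$ to the third equation gives

$$P_{zz}F_{\bar z\bar z}-P_{\bar z\bar z}F_{zz}=(W\circ F)_{z\bar z}. \tag{4.3}$$

A special case of (4.3) appears in [8]. The system (4.2) keeps its form under three gauge changes:

- a time-dependent rotation of the axes, which adds a multiple of $iz\bar z$ to $P$;
- the addition of $i\mu(t)F$ to $P$, with $\mu$ real;
- a change of time, which rescales $P$ and $W$.

Write $f_{jk}=\partial^j\bar\partial^kf(0)$, and let $h_m,w_m,W_m$ be the $m$-th derivatives in $F$ at $F=0$. Put

$$U=(F,P),\quad A_n=U_{n0},\quad B_n=U_{0n},\quad H_m=(h_m,w_m),\quad (f,p)\wedge(f',p')=pf'-fp',$$

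$$c_n=F_{n0},\quad a=c_2,\quad c=c_3,\quad e=c_4,\quad X_m=A_2\wedge H_m,\quad Y_m=H_m\wedge B_2=\bar X_m.$$

We abbreviate $X=X_1$, $Y=Y_1$. Nondegeneracy of the centre gives $H_1\ne0$ in every gauge.

Rotate the axes so that $0\le a<1$, and put $s=a^2$, $u=1-s$. From (4.2) and (4.3),

$$\dot a=2P_{20}-2aP_{11}-aW_1,\qquad W_1=2a\,\mathrm{Re}\,P_{20}.$$

If $a>0$, we choose $\mu$ to make $P_{20}$ real, and then $P_{11}=0$. If $a\equiv0$, then $P_{20}=0$, and we rotate the axes to make $P_{11}=0$. In both cases

$$\begin{gathered}\dot a=2uP_{20},\qquad \dot c=3P_{30}-W_1c,\qquad \dot e=4P_{40}+4aX-W_1e-3sW_2,\\ \dot h_1=W_1h_1,\qquad \dot h_2=2W_1h_2+W_2h_1.\end{gathered} \tag{4.4}$$

Differentiating (4.3) at the origin gives the equations

$$E_{jk}:\qquad\sum_{i,l}\binom ji\binom kl\,U_{i+2,l}\wedge U_{j-i,k-l+2}=(W\circ F)_{j+1,k+1}.$$

The mixed derivatives follow from (4.2) by the chain rule:

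$$\begin{gathered}U_{21}=U_{32}=0,\quad U_{31}=aH_1,\quad U_{22}=H_1,\quad U_{41}=cH_1,\\ U_{51}=eH_1+3sH_2,\quad U_{42}=a(h_1H_1+3H_2),\quad U_{33}=h_1H_1+(2+s)H_2.\end{gathered}$$

Interchanging the indices replaces $c,e$ by $\bar c,\bar e$. Since $a(X+Y)=W_1h_1$, the equations $E_{10},E_{11},E_{20},E_{21}$ are

$$\begin{gathered}A_3\wedge B_2=0,\qquad A_3\wedge B_3=(2+s)W_2,\qquad A_4\wedge B_2+X=ah_1W_1+3aW_2,\\ A_4\wedge B_3+cY+2aA_3\wedge H_1=acW_2.\end{gathered} \tag{4.5}$$

If $A_3=0$, then $W_2=0$, and $E_{31},E_{22}$ are

$$\begin{aligned}eY+3sY_2+3aA_4\wedge H_1+h_1X+(2+s)X_2&=a(h_1^2+3h_2)W_1+3a(4+s)W_3,\\ ah_1(X+Y)+3a(X_2+Y_2)+A_4\wedge B_4&=(h_1^2+(2+s)h_2)W_1+(6+9s)W_3.\end{aligned} \tag{4.6}$$

### 3. *A circular core: $a\equiv0$.*

Here $W_1=0$ and $h_1$ is constant. Since $F$ is not radial, there is a least $n\ge3$ with $c_n\not\equiv0$. Restricting (4.2) and (4.3) to $\bar z=0$, we find $P_{j0}=0$ for $j<n$, and

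$$\dot c_n=nP_{n0},\qquad \tbinom n2A_n\wedge H_1=(n+1)W_2c_n.$$

For $n\ge4$, (4.5) gives $W_2=0$. For $n=3$ it gives $6W_2=d|c|^2/dt$, while the last display gives $(3h_1-4|c|^2)W_2=0$. Hence $|c|$ is constant, and again $W_2=0$.

So $A_n$ is parallel to $H_1$, and $h_1\ne0$. Subtract $(w_1/h_1)F$ from $P$ and restore $P_{11}=0$ by a rotation. Now $w_1=P_{n0}=0$. We claim that $P=0$.

Suppose not. At a generic instant let $j>n$ be the least index with $P_{j0}\ne0$, and let $w$ vanish to order $M-1\ge2$. At least one of $j,M$ is finite. The radial part of $P$ starts with $(z\bar z)^M$, and its mixed nonradial terms have degree at least $2M+n-2$. On the left of (4.3), the products of radial parts cancel. The lowest terms are therefore found among nonzero multiples of the following and of their conjugates:

$$z^n(z\bar z)^{M-2};\qquad z^{j-2}(h_1z^2+\bar e\bar z^2)\ \text{ if }n\ge4;\qquad z^{j-2}\bar z\ \text{ if }n=3.$$

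The lowest term on the right of (4.3) is radial. The necessary cancellation is possible only for $n=M=3$, $j=6$.

In that case $P=O(|z|^6)$, $W=O(F^4)$, $P_{33}=2w_2\ne0$, $P_{42}=0$ and $P_{52}=4cw_2$. The equations $E_{41}$ and $E_{60}$ give

$$\bar cP_{60}=8cw_2,\qquad15h_1P_{60}=24c^2w_2,$$

so $|c|^2=5h_1$.

Both vorticities are transported and $W=O(F^4)$. Hence $h_m,w_m$ with $1\le m\le3$ are constant in time, before and after the subtraction. By (4.2), so are all $F_{jk}$ of order at most six, except $c_6$ and $\bar c_6$, for which $\dot c_6=6P_{60}\ne0$. Therefore $P_{60}$ and the mixed $P_{jk}$ of order at most nine are constant, and $\dot P_{82}=7w_2\dot c_6$. By $E_{33}$, $W_4$ is constant too.

Now differentiate $E_{71}$ and $E_{90}$ in time. They do not contain $P_{70}$ or $P_{80}$, since $F_{13}=F_{23}=F_{32}=F_{42}=0$. We get

$$\bar c\dot P_{90}=70w_2\dot c_6,\qquad36h_1\dot P_{90}=(126\cdot4+9\cdot7)\,cw_2\dot c_6.$$

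Thus $|c|^2=40h_1/9$, a contradiction. So $P=0$, and then $W=0$ and $F_t=0$.

### 4. *A core of constant eccentricity: $a=\mathrm{const}>0$.*

Now $P_{20}=W_1=0$ and $Y_m=-X_m=aw_m$. From (4.5) we have $P_{30}=W_2=0$, $P_{40}=w_1$ and $w_1(\bar c-ac)=0$.

Suppose $w_1\ne0$ on an interval. Then $c=0$, and the real parts of (4.6) give

$$-2\,\mathrm{Re}(ew_1)=(12+3s)W_3=(6+9s)W_3.$$

Hence $W_3=0$ and $e$ is real. But $\dot e=4uw_1$ is imaginary and nonzero. So $w_1=0$ and $P=O(|z|^5)$.

Let $\Gamma=z\bar z+\frac a2(z^2+\bar z^2)$ be the quadratic part of $F$. If $P\ne0$, its lowest homogeneous part $p$, of degree $N\ge5$, satisfies

$$\partial\bar\partial p=\beta_1\Gamma^{N/2-1},\qquad(\partial^2-\bar\partial^2)p=\beta_2\,\partial\bar\partial\,\Gamma^{N/2},$$

with $\beta_1=\beta_2=0$ for odd $N$. For even $N$ it follows that

$$\beta_1(\partial^2-\bar\partial^2)\Gamma^{N/2-1}=\beta_2(\partial\bar\partial)^2\Gamma^{N/2}.$$

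The two polynomials are nonzero and have opposite parity under $z\leftrightarrow\bar z$, so again $\beta_1=\beta_2=0$. This forces $p=0$. Once more $P=0$ and $F_t=0$.

### 5. *A core of variable eccentricity.*

Work where $a>0$ and $\dot a\ne0$, and choose the time so that $P_{20}=\frac12$. Then $W_1=a$, $X_m+Y_m=h_m$, and $X\ne0$ because $H_1\ne0$. We regard all quantities as functions of $s$ and put

$$D=a\frac d{dt}=2su\frac d{ds},\qquad Y=\frac{h_1}2+i\nu.$$

From (4.4), $h_1=g_1u^{-1/2}$ with constant $g_1$. For vectors $V,V'$ with first components $f,f'$ we shall use

$$a\,V\wedge V'=(V\wedge B_2)f'-(V'\wedge B_2)f.$$

Eliminating $P_{40}$ between (4.4) and (4.5) gives

$$(D+2+s)e=4sh_1-4uX+3a(4-s)W_2. \tag{4.7}$$

**i). The functions $F$ and $P$ are even.** By (4.5), $A_3=(c/a)B_2$, so $Dc=-(\frac32+s)c$. Suppose $c\ne0$. Then $\zeta=c/\bar c$ is constant, $|c|^2$ is a constant multiple of $s^{-3/2}u^{5/2}$, and (4.5) gives

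$$aW_2=-\frac{|c|^2}{2+s},\qquad e=sh_1-X+3aW_2-\zeta a(Y+aW_2).$$

So $e-i(1-\zeta a)\nu$ is an algebraic function of $s$. If $\zeta=\pm1$, then $\mathrm{Re}\,e$ is algebraic. Otherwise, (4.7) shows that

$$(1-\zeta a)(D+2+s)\nu-(4+\zeta a)u\nu$$

is algebraic. Its real and imaginary parts form a linear system for $(D+2+s)\nu$ and $\nu$, with determinant $\pm5au\,\mathrm{Im}\,\zeta\ne0$. Thus $\nu$, and with it $\mathrm{Re}\,e$, is algebraic in this case as well.

However, the real part of (4.7) is

$$(D+2+s)\,\mathrm{Re}\,e=(6s-2)h_1-\frac{3(4-s)|c|^2}{2+s}.$$

The right side has a simple pole at $s=-2$, which is an ordinary point of the operator. Every solution therefore has a logarithm there. This contradiction shows that $A_3=0$ and $W_2=0$.

Let $n\ge5$ be the least odd index with $A_n\ne0$. Then $E_{n-2,0}$ gives $A_n=(c_n/a)B_2$, and $E_{n-1,1}$ gives

$$0=c_nY+(n-1)aA_n\wedge H_1=(2-n)c_nY.$$

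This is impossible. Hence $U$ is even.

**ii). The equations of degree four.** Put

$$e=sh_1+ur,\qquad \theta=\frac{6aW_3}u,\qquad\gamma=\frac{4+s}4,\qquad Z_m=aA_4\wedge H_m=(sh_1-X)h_m-eY_m.$$

Then $Z_1=-u(h_1X+rY)$, $B_4\wedge B_2=u\bar r+Y$, and

$$aA_4\wedge B_4=-u\big(sh_1^2+u|r|^2+rY+\bar rX\big).$$

The first equation of (4.6), and the second combined with the real part of the first, become

$$X_2=h_1X+rY+\gamma\theta,\qquad |r|^2=h_1^2-h_2+\theta. \tag{4.8}$$

From (4.4), (4.7) and (4.8),

$$Dh_2=2sh_2,\qquad Dr=-(2-s)r-4X,\qquad D\theta=4(1+s)\theta. \tag{4.9}$$

In particular $r\not\equiv0$. Integrating, we find real constants $g_2,K,C$ and a real function $\epsilon$ with

$$h_2=\frac{g_2}u,\qquad\theta=\frac{Ks^2}{u^4},\qquad r=b-h_1+i\epsilon,\qquad b=\frac{C\sqrt u}s.$$

Now (4.8) reads

$$\epsilon^2=\theta-h_2+2h_1b-b^2,\quad 2\epsilon\nu=2\gamma\theta-h_2+h_1b,\quad \mathrm{Im}\,X_2=(b-2h_1)\nu+\tfrac12h_1\epsilon. \tag{4.10}$$

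Define the real function $J$ by $iJ=aH_1\wedge H_2=h_1X_2-h_2X$. Then $J=2\,\mathrm{Im}(X_2Y)$, and (4.8) implies

$$Z_1=-u(X_2-\gamma\theta),\qquad rY_2=iJ+\theta\big(X+\gamma(r-h_1)\big). \tag{4.11}$$

**iii). The equations of degree six.** For even $F$ the chain rule gives

$$\begin{aligned}U_{71}&=c_6H_1+15aeH_2+15asH_3,& U_{62}&=F_{51}H_1+(10sh_1+5e)H_2+15sH_3,\\ U_{53}&=F_{42}H_1+a(14h_1+e)H_2+3a(4+s)H_3,& U_{44}&=F_{33}H_1+(9+6s)h_1H_2+(6+9s)H_3.\end{aligned}$$

Let $\doteq$ denote equality of imaginary parts. Since $W_2=0$,

$$a(W\circ F)_{62}\doteq se(h_1^2+5h_2)+\tfrac52(2+s)u\theta e,\qquad (W\circ F)_{53}\doteq seh_2+\tfrac52u\theta e.$$

Put $\Pi=c_6/a$ and $R=(A_6\wedge B_2)/a$. The equation $E_{40}$ and the evolution of $c_6$ under (4.2) give

$$\begin{aligned}R&=(6u/s-3)X_2+h_1(e-X)+3sh_2+(1-6/s)u\theta,\\ (D+4)\Pi&=6R+20Z_1+6eX+18sX_2-\tfrac52su\theta.\end{aligned} \tag{4.12}$$

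The equations $E_{51}$, multiplied by $a$, and $E_{42}$ give

$$\begin{aligned}4s\Pi Y\doteq{}&12suX_3+5sh_1R-15isJ+10h_1Z_1+10(2+s)Z_2+s(h_1^2+3h_2)X\\&+14s(h_1X_2+eY_2)-se(h_1^2+4h_2)-\tfrac52(2+s)u\theta e,\\ \Pi(u\bar r+Y)\doteq{}&6uX_3+R\bar e+i(1-16s)J+5h_1Z_1+18Z_2+5eY_2+2uh_2X\\&+(9-4s)h_1X_2-seh_2-\tfrac52u\theta e.\end{aligned}$$

Let $\alpha=h_1\mathrm{Im}\,X_2$ and $\eta=\theta(\gamma\epsilon-\nu)$. By (4.11),

$$\begin{gathered}\mathrm{Im}(h_2X)=\alpha-J,\qquad \mathrm{Im}(h_1Z_1)=-u\alpha,\qquad \mathrm{Im}(h_1eY)=u\alpha+h_1^2\nu,\\ \mathrm{Im}(eY_2)=-s\alpha+u(J+\eta),\qquad \mathrm{Im}\,Z_2=-u\alpha+sJ-u\eta.\end{gathered}$$

The two equations become

$$\begin{aligned}\mathrm{Im}(\Pi Y)={}&3u\,\mathrm{Im}X_3-(2+s)\alpha+(4-s)J+h_1^2(\nu+u\epsilon)-uh_2\epsilon\\&+\Big(1-\frac5s\Big)u\eta-\frac{5(2+s)}{8s}u^2\theta\epsilon,\\ \mathrm{Im}\big(\Pi(u\bar r+Y)\big)={}&6u\,\mathrm{Im}X_3+(2s-5)\alpha+\Big(7-4s-\frac{6u^2}s\Big)J+h_1^2\nu-4suh_2\epsilon\\&-\Big(4+\frac6s\Big)u\eta+\Big(\frac6s-\frac72\Big)u^2\theta\epsilon.\end{aligned} \tag{4.13}$$

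Most terms disappear after the substitution

$$\Pi=\Pi_0-\frac{6-6s+s^2}{s}\,u\theta+\chi,\qquad\Pi_0=h_1^2+3sh_2-u(r-h_1)^2.$$

Indeed, (4.8), (4.9) and (4.11) give

$$\begin{aligned}(D+4)\Pi_0={}&(4+2s)h_1^2+4u(r-h_1)(h_1+2X)+18sh_2,\\ \mathrm{Im}\big(\Pi_0(u\bar r-Y)\big)={}&(4s-1)\alpha-(1+2s)J-h_1^2(\nu+2u\epsilon)+(2-4s)uh_2\epsilon\\&-u\eta-u(u+\gamma)\theta\epsilon.\end{aligned}$$

By (4.12),

$$(D+4)(\Pi-\Pi_0)=36u^2X_2/s+(24+2s-36/s)u\theta.$$

The middle term of the substitution accounts exactly for the part containing $\theta$. Hence $(D+4)\chi=36u^2X_2/s$, that is,

$$\frac d{ds}\,\frac{s^2\chi}{u^2}=\frac{18X_2}u. \tag{4.14}$$

Subtracting twice the first equation of (4.13) from the second removes $X_3$ and leaves

$$\mathrm{Im}\big(\chi(u\bar r-Y)\big)=\frac{u^2}s\Big[-6J+(10-s)\eta-\tfrac14u(14-3s)\theta\epsilon\Big]. \tag{4.15}$$

**iv). The constants $K$ and $g_2$ vanish.** Suppose not. By (4.10), $\epsilon\not\equiv0$, and $\epsilon,\nu,\mathrm{Im}\,X_2$ are algebraic in $s$. The functions $\mathrm{Re}\,\chi$ and $\mathrm{Im}\,\chi$ are given by the quadratures (4.14). Write (4.15) in terms of real and imaginary parts, and continue these functions analytically, avoiding their finitely many singularities, to a segment ending at $s=1$. The identity persists. The estimates below are for $u\to0$ and refer to the continued real and imaginary parts.

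Let $K\ne0$. Then (4.10) gives $\epsilon^2\sim Ku^{-4}$ and $\gamma\epsilon-\nu=O(u)$. Hence

$$r,\ Y=O(u^{-2}),\qquad X_2=O(u^{-5/2}),\qquad J,\ \eta=O(u^{-3}),\qquad\chi=O(u^{-1/2}).$$

The left side of (4.15) is $O(u^{-5/2})$. The right side has exact order $u^{-3}$, owing to its last term. This is a contradiction.

Let $K=0$ and $g_2\ne0$. Then $g_2\ne g_1^2$, since $r\not\equiv0$. From (4.10),

$$\epsilon^2\sim-g_2/u,\qquad\nu\sim\epsilon/2,\qquad J\sim\tfrac12\epsilon(h_2-h_1^2).$$

So $J$ has exact order $u^{-3/2}$. Also $uX_2$ has a limit, and (4.14) gives $\chi=18u^2X_2+o(u)$. Since $J=2\,\mathrm{Im}(X_2Y)$, equation (4.15) becomes

$$-9u^2J=-6u^2J+o(u^{1/2}),$$

which is again a contradiction.

Thus $W_3=h_2=0$ and $|r|=|h_1|\neq0$. Now $X_2$ is imaginary, and (4.11) gives $(r+h_1)X_2=0$. If $r\equiv-h_1$, then $X$ is real by (4.9), and $X_2$ is real by (4.8). In either case $X_2=0$. Hence $H_2=0$ and $A_4\wedge H_1=0$.

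**v). The higher degrees.** Fix an instant and subtract $(w_1/h_1)F$ from $P$. Let $\Xi$ be the part of $P$ of degree greater than two. We have proved the following for $m=3$:

$$\Xi=O(|z|^{2m}),\quad h=1+h_1F+O(F^m),\quad w=w_0+O(F^m),\quad W=aF+O(F^{m+1}). \tag{4.16}$$

Assume (4.16) for some $m\ge3$. Let $\beta_1,\beta_2,\beta_3$ be the coefficients of $F^m$ in $h$, of $F^m$ in $w$, and of $F^{m+1}$ in $W$. The part of $\Xi$ of degree $2m$ is harmonic, so $\Xi_{zzz}=dz^{2m-3}+\dots$.

Apply $\partial\bar\partial-h_1$ to (4.3) and take the terms of degree $2m-2$. With $\mathcal L=P_{20}\bar\partial^2-P_{02}\partial^2-a\partial\bar\partial$ we get

$$\begin{aligned}&\beta_1\mathcal L\Gamma^m+a\beta_2(\partial^2-\bar\partial^2)\Gamma^m\\&\quad+dz^{2m-3}(\bar e\bar z+ah_1z)+\bar d\bar z^{2m-3}(ez+ah_1\bar z)=\beta_3(\partial\bar\partial)^2\Gamma^{m+1}.\end{aligned} \tag{4.17}$$

The first line equals $\Gamma^{m-2}$ times a combination of $z^2+\bar z^2+2az\bar z$ and $z^2-\bar z^2$. It vanishes only if $\beta_1=\beta_2=0$.

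Write $a=2q/(1+q^2)$ with $0<q<1$, so that $\sqrt u=(1-q^2)/(1+q^2)$. Treat $z,\bar z$ as independent, and evaluate (4.17) at $(1,-q)$, where $\Gamma=0$. Since $|r|=|h_1|$,

$$\begin{aligned}|ah_1-q\bar e|&=\sqrt u\,|ah_1-q\sqrt u\,\bar r|\ge q\sqrt u\,|h_1|,\\ |e-qah_1|&=\sqrt u\,|aqh_1+\sqrt u\,r|\le\sqrt u\,|h_1|.\end{aligned}$$

The left side of (4.17) thus has modulus at least $q(1-q^2)\sqrt u\,|h_1d|$. For $m\ge4$ the right side vanishes, so $d=0$.

For $m=3$ the right side equals $24\beta_3q^2u^2$. To bound it, average (4.17) over the real plane with the Gaussian weight $e^{-\Gamma/u}$, for which $\langle z\bar z\rangle=1$ and $\langle z^2\rangle=-a$. The first line has zero mean, and we obtain

$$-6au\,\mathrm{Re}(d\bar r)=144u^2(2+s)\beta_3.$$

Hence

$$q(1-q^2)\sqrt u\,|d|\le\frac{aq^2u}{2+s}\,|d|.$$

As $\sqrt u<1-q^2$, this gives $d=0$ too.

Finally, divide (4.17) by $\Gamma^{m-3}$ and evaluate at $(1,-q)$ again. There $\Gamma_z\Gamma_{\bar z}=qu\ne0$, so $\beta_3=0$, and then $\beta_1=\beta_2=0$. Since $\Xi$ is even, (4.16) holds for $m+1$. By induction and analyticity, $P$ is quadratic and $h=1+h_1F$.

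### 6. *End of the proof.*

Undo the gauge changes. In every case $\Psi=Q+\mu(t)F$, where $Q$ is a quadratic form in $x,y$. Then $\Omega=\triangle Q+\mu(t)g(\Omega)$, so $\mu$ is a nonzero constant and $\triangle Q=2\omega$ is constant. With $\psi=\mu F$ we have

$$\Psi=Q+\psi,\qquad\tilde\Psi=Q+\kappa\psi,\qquad\kappa\ne1. \tag{4.18}$$

In subsections 3 and 4, $Q=\omega|z|^2/2$ and $\psi$ is steady in the rotating frame. This is b).

In subsection 5, pass to the frame rotating with angular velocity $\omega$, in which $Q$ is harmonic. The function $G=\triangle\psi$ satisfies $\triangle G=4h_1G$ and is transported by the linear flow $M(t)$ of $Q$, with $M(t_0)=1$. So $G=G_0\circ M^{-1}$, and

$$\mathrm{tr}\big(S(t)\nabla^2G_0\big)=4h_1(t)G_0,\qquad S=(M^TM)^{-1},\qquad\det S=1,$$

where $\nabla^2G_0$ is the Hessian. The eccentricity varies, so $S(t_1)\ne1$ for some $t_1$. In the principal axes of $S(t_1)$, both $G_{0xx}$ and $G_{0yy}$ are constant multiples of $G_0$. Since the origin is a nondegenerate extremum, $G_0$ is a sum of two waves as in (4.1), with $\ell=1$.

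For such a sum $G_{0xy}$ is not proportional to $G_0$, so $S(t)$ is diagonal for all $t$. Thus $M$ is a rotation times $\mathrm{diag}(\ell,1/\ell)$. The rotation is the identity, because the flow of $Q$ is irrotational. This is c), and the theorem is proved.

For a noncircular flow the splitting (4.18) is unique. Indeed, the difference of two choices of $\psi$ solves (3.2), (3.3) and has constant Laplacian, whereas in b) and c) $\triangle F$ is not constant. So the transforms of such a flow fill at most one line, and repeated dressing with $\kappa\neq0$ stays on that line.

### 7. *Boundary conditions.*

In cases b) and c), viewed in the original frame, the field $(\tilde{\vec v}-\kappa\vec v)/(1-\kappa)$ is affine in $x,y$ and transports both vorticities. It inherits any homogeneous linear condition that both flows satisfy. Under the hypotheses of the theorem this has three consequences.

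**i).** *If $\mathbb D=\mathbb R^2$ and both velocities vanish at infinity, then both flows are steady, and they are either circular or proportional.* The affine field must be zero. In case a), averaging the velocity over large circles shows that the centre is at rest.

**ii).** *If both velocities are doubly periodic with the same periods, then the flows are steady and proportional in a translating frame.* The affine field must be constant in space. Case a) is excluded, since a nonconstant periodic function is not radial.

**iii).** *If $\mathbb D$ is bounded and smooth, and both velocities are $C^1$ up to the boundary and tangent to it, then either both flows are steady, or $\mathbb D$ is a disc or an annulus and they rotate uniformly.* The affine flow preserves $\mathbb D$, and hence its matrix $\Sigma$ of central second moments. In case c) this makes $\ell^2\Sigma_{11}+\ell^{-2}\Sigma_{22}$ constant, so $\ell$ is constant. What remains is a rigid motion preserving $\mathbb D$. In case a), tangency of $\tilde{\vec v}-\vec v$ forces the boundary to consist of circles about the centre, which is therefore fixed.

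## 5. CONCLUSION

We have found all analytic solutions that a differential Darboux transformation can produce from an analytic flow with a vortex centre. The only ones whose vorticity changes shape are the strained waves (4.1), and each of the three usual boundary conditions excludes them.

The theorem also applies to the dressing of potential flows in [8], with the two solutions interchanged. If the dressed flow is analytic and has a vortex centre, then the harmonic stream function of the background is a polynomial of degree at most two.

Neither hypothesis can simply be dropped. Any two parallel shear flows satisfy (3.2). Without analyticity one can take disjoint circular vortices with compactly supported velocity and change their profiles independently. The classification for flows without a vortex centre is left open. We have also not treated integral transformations, or the weak transformations of [6] at nonzero spectral parameter, which impose covariance on a single eigenfunction only.

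---

1. *S. Friedlander, M. Vishik.* Phys. Lett. A **148**, 313 (1990).
2. *Y. Li.* J. Math. Phys. **42**, 3552 (2001).
3. *Y. Li, A. V. Yurov.* Stud. Appl. Math. **111**, 101 (2003); arXiv:math/0101214.
4. *Y. Li.* Chaos in Partial Differential Equations, Chapter 9; arXiv:0909.0910.
5. *E. Sh. Gutshabash.* Hydrodynamical vortex on the plane. arXiv preprint (2006).
6. *S. Y. Lou, M. Jia, X. Y. Tang, F. Huang.* Phys. Rev. E **75**, 056318 (2007); arXiv:0803.0111.
7. *S. Y. Lou, Y. S. Li.* Chin. Phys. Lett. **23**, 2633 (2006).
8. *A. V. Yurov, A. A. Yurova.* Theor. Math. Phys. **147**, 501 (2006); arXiv:1201.1545.
9. *O. I. Morozov.* Extensions of the symmetry algebra and Lax representations for the two-dimensional Euler equation. arXiv:2304.12077.
10. *P. Heslin, S. C. Preston.* Exact non-stationary solutions of the Euler equations in two and three dimensions. arXiv:2602.13929.
11. *A. D. D. Craik, W. O. Criminale.* Proc. R. Soc. Lond. A **406**, 13 (1986).
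12. *T. M. Elgindi, Y. Huang, A. R. Said, C. Xie.* A classification theorem for steady Euler flows. arXiv:2408.14662.
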